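# Streamwise rolls attain the energy stability limit of monotone shear flows and of plane Poiseuille flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the critical viscosity above which the kinetic energy of every three-dimensional perturbation of a plane parallel shear flow is non-increasing. This threshold is usually computed from streamwise-independent rolls, on the assumption that no oblique mode is more dangerous. We prove this assumption for every monotone velocity profile, with no-slip, stress-free or Navier conditions chosen independently on the two walls. In fact, each oblique mode is strictly more stable than the best roll of the same wavelength. We also prove the assumption for plane Poiseuille flow, so that the roll value found in 1969 by Busse and by Joseph and Carmi is its true energy stability limit. The proofs are analytic and use no computed eigenvalues.

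**Keywords:** energy stability, parallel shear flows, Navier boundary conditions, critical viscosity, streamwise rolls.

*AMS Subject Classification:* 76E05, 76E30, 35Q30, 34L15.

## 1 Formulation of the problem

Let $U(y)\mathbf e_1$ be a steady flow of a viscous incompressible fluid in the layer $\Omega=\mathbb R\times(-1,1)\times\mathbb R$, with coordinates $(x,y,z)$. Throughout, $U\in W^{1,\infty}(-1,1)$ is not constant. A perturbation $\mathbf u=(u^1,u^2,u^3)$ satisfies

$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+U\partial_x\mathbf u+U'u^2\mathbf e_1+\nabla p-\mu\Delta\mathbf u=0,\qquad \operatorname{div}\mathbf u=0, \tag{1.1}
$$

with the Navier boundary conditions

$$
u^2=0,\qquad \pm\partial_yu^i+\kappa_\pm u^i=0\quad(i=1,3)\qquad\text{on }\{y=\pm1\}. \tag{1.2}
$$

Here $\mu>0$ is the viscosity and $\kappa_\pm\in[0,\infty]$. The value $0$ describes a stress-free wall and the value $\infty$ a no-slip wall. Boundary terms with an infinite coefficient are always omitted.

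Strong solutions obey the energy law

$$
\frac12\frac{d}{dt}\int_\Omega|\mathbf u|^2=-\int_\Omega U'u^1u^2-\mu\,\mathcal D(\mathbf u),\qquad 
\mathcal D(\mathbf u)=\int_\Omega|\nabla\mathbf u|^2+\sum_\pm\kappa_\pm\int_{y=\pm1}|\mathbf u|^2 .
$$

Hence the energy of every perturbation is non-increasing exactly when $\mu$ is at least the critical viscosity

$$
\mu_c=\sup_{\mathbf u}\frac{-\int_\Omega U'u^1u^2}{\mathcal D(\mathbf u)}. \tag{1.3}
$$

The supremum is over nonzero divergence-free fields in $H^1(\Omega)$ that are tangent to the walls and vanish on the no-slip walls. The number $1/\mu_c$ is called the energy stability limit; see Orr [13] and Serrin [16].

In linear stability theory, Squire's theorem [17] reduces the three-dimensional problem to a two-dimensional one. No such general reduction is known for (1.3). Orr restricted (1.3) to fields independent of $z$. Joseph [9] found a lower threshold for plane Couette flow by using *streamwise rolls*, that is, fields independent of $x$. For plane Poiseuille flow, Busse [3] and Joseph and Carmi [10] obtained the roll value $49.60$. Since then it has been customary to evaluate (1.3) on rolls only.

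Whether this restriction changes the answer is an old question. Busse [4] gave a sufficient criterion for flows invariant under a half-turn about the spanwise axis. It requires comparing three two-dimensional eigenvalues, and it settles Couette flow between no-slip walls. Poiseuille flow does not have this symmetry, and neither does a flow between walls of different types. Kaiser and Schmitt [11] derived bounds on the energy stability limit. Xiong and Chen [19] conjectured that, for parallel flows between no-slip walls, the critical Reynolds number decreases as the wave vector turns towards the spanwise direction, which would make rolls the least stable modes. For Poiseuille flow the evidence has, to our knowledge, been numerical: the computations in [2] support the roll value, whereas [12] reports an oblique mode with the lower value $47.2$.

The same assumption is made for flows driven by a surface stress [7, 8, 18], and in the background method for bounding turbulent dissipation [6, 14]. Rajkotia-Zaheer and Goluskin [15] recently adapted Busse's criterion to the background method and checked the assumption numerically for particular profiles.

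We now pass to normal modes $\hat{\mathbf u}(y)e^{i(\alpha x+\beta z)}$. Put

$$
k=\sqrt{\alpha^2+\beta^2}>0,\qquad c=\frac{\alpha}{k},\qquad s=\frac{\beta}{k},\qquad v=\hat u^2,\qquad \eta=c\,\hat u^3-s\,\hat u^1 .
$$

Incompressibility gives $c\,\hat u^1+s\,\hat u^3=iv'/k$. Let $X$ be the space of complex $H^1$ functions on $(-1,1)$ that vanish at the no-slip ends, and let $Y=\{v\in H^2\cap H_0^1: v'\in X\}$. Define

$$
\|f\|_k^2=\int_{-1}^1\big(|f'|^2+k^2|f|^2\big)+\sum_\pm\kappa_\pm|f(\pm1)|^2,\qquad D_k(v)=\|v\|_k^2+k^{-2}\|v'\|_k^2 .
$$

By Plancherel's theorem, $\mu_c=\sup_{(\alpha,\beta)\ne0}\Lambda(\alpha,\beta)$, where

$$
\Lambda(\alpha,\beta)=\Lambda(\alpha,\beta;U')=\max_{0\neq(v,\eta)\in Y\times X}
\frac{\displaystyle\int_{-1}^1U'\Big[\frac ck\operatorname{Im}(\bar vv')+s\operatorname{Re}(\eta\bar v)\Big]}{D_k(v)+\|\eta\|_k^2}. \tag{1.4}
$$

The maximum is attained because the numerator is weakly continuous. The substitutions $\eta\mapsto-\eta$ and $(v,\eta)\mapsto(\bar v,\bar\eta)$ show that $\Lambda$ is unchanged when $\alpha$, $\beta$ or $U'$ changes sign. We therefore take $c,s\in[0,1]$. Rolls correspond to $c=0$.

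Our first result requires no symmetry.

**Theorem 1.1** (Monotone flows). *Let $\kappa_\pm\in[0,\infty]$. For every profile $U$ and every wave vector with $\alpha\ne0$,*

$$
\Lambda(\alpha,\beta;U')<\Lambda\big(0,k;|U'|\big).
$$

*In particular, if $U$ is monotone, then $\Lambda(\alpha,\beta)<\Lambda(0,k)$ whenever $\alpha\neq0$, and $\mu_c=\sup_{k>0}\Lambda(0,k)$.*

The next result treats profiles with one extremum at the centre of the layer.

**Theorem 1.2** (Symmetric flows). *Let $\kappa_\pm=\infty$, and let $U$ be even and monotone on $(0,1)$. Then $\Lambda(\alpha,\beta)<\Lambda(0,k)$ whenever $\alpha\ne0$ and $k\le3$.*

For the parabolic profile we obtain a conclusion over all wave vectors.

**Theorem 1.3** (Plane Poiseuille flow). *Let $\kappa_\pm=\infty$ and $U=1-y^2$. Then $\Lambda$ attains its supremum $\mu_c$, and every maximizing wave vector has $\alpha=0$.*

**Remark 1.4.** (i) By Theorem 1.3, the energy stability limit of Poiseuille flow is the roll value of [3, 10], numerically $49.6036$ (see [1]). No oblique mode with a lower value exists.

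(ii) Take $U$ linear, $\kappa_-=\infty$ and $\kappa_+=0$. Theorem 1.1 then proves the assumption under which the critical Grashof number $51.73$ of stress-driven flow was computed in [8].

(iii) The spectral constraint of the background method is the energy stability condition for an effective shear $h$; see [15]. By Theorem 1.1, it holds for all three-dimensional fields once $|h|$ satisfies it on rolls of every wavenumber. If $h$ has one sign, the restriction to rolls is therefore exact.

(iv) We do not prove the monotone dependence on the angle conjectured in [19]. We also make no claim that rolls are optimal for other non-monotone profiles, including non-monotone optimal background profiles.

The proofs use three classical tools: the Jacobi–Picone substitution of a positive solution, the factorization of a disconjugate operator (see [5]), and Schur's test. The main new step is to control the term $\operatorname{Im}(\bar vv')$ by two different inequalities, whose weights are supplied by the critical roll and whose product is independent of that roll.

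The paper is organized in the following way. In Section 2 we factorize the dissipation and construct the critical roll. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5, respectively. Two explicit estimates are collected in the Appendix.

## 2 The dissipation and the critical roll

Fix $k$. After a translation and a dilation by the factor $k$, we work on an interval $(0,\ell)$, with coefficients $\kappa_0,\kappa_1\in[0,\infty]$ at its ends. The spaces $X$ and $Y$ are defined as before. Write $M=1-\partial_y^2$ and

$$
\|f\|^2=\int_0^\ell\big(|f'|^2+|f|^2\big)+\kappa_0|f(0)|^2+\kappa_1|f(\ell)|^2,
$$

$$
D(v)=\|v\|^2+\|v'\|^2=\int_0^\ell|Mv|^2+\kappa_0|v'(0)|^2+\kappa_1|v'(\ell)|^2 .
$$

With $j=\operatorname{Im}(\bar vv')$, formula (1.4) becomes

$$
k^2\Lambda=\max\frac{\int_0^\ell U'\,[\,c\,j+s\operatorname{Re}(\eta\bar v)\,]}{D(v)+\|\eta\|^2}, \tag{2.1}
$$

where $U'$ denotes the original shear as a function of the new variable.

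### 2.1 An identity and two special solutions

To a positive function $\varphi$ we associate

$$
q=\frac{\varphi'}{\varphi},\qquad m=\frac{M\varphi}{\varphi}=1-q^2-q',\qquad T_\varphi=3m+2(q^2-1). \tag{2.2}
$$

Note that $1+T_\varphi=q^2-q'+2m$.

**Proposition 2.1.** *Let $\varphi\in W^{4,\infty}_{\rm loc}$ be positive, let $v$ be smooth, and put $a=v'-qv$. Then*

$$
|Mv|^2=|a'|^2+(1+T_\varphi)|a|^2+\frac{M^2\varphi}{\varphi}|v|^2+B', \tag{2.3}
$$

*where $B=q|a|^2-2m\operatorname{Re}(a\bar v)+m'|v|^2$.*

*Proof.* We have $-Mv=a'+qa-mv$. Expand the square using

$$
|a'+qa|^2=|a'|^2+(q^2-q')|a|^2+(q|a|^2)',
$$

$$
\operatorname{Re}\big((a'+qa)\bar v\big)=\big(\operatorname{Re}(a\bar v)\big)'-|a|^2,\qquad 2\operatorname{Re}(a\bar v)=(|v|^2)'-2q|v|^2 .
$$

After $B'$ is separated, the coefficient of $|a|^2$ is $q^2-q'+2m$. The coefficient of $|v|^2$ is $m^2-m''-2qm'=M(m\varphi)/\varphi$. $\square$

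Set $\tau_i=\kappa_i/(\kappa_i+2)\in[0,1]$, so that $2\tau_i=\kappa_i(1-\tau_i)$ when $\kappa_i$ is finite.

**Proposition 2.2.** *There are solutions $\chi_\pm$ of $M^2\chi=0$ with the following properties, where $q_\pm=\chi_\pm'/\chi_\pm$, $T_\pm=T_{\chi_\pm}$ and $\delta=q_+-q_-$.*

*(i) $(\chi_+,\chi_+',\chi_+'')(0)=(0,\,1-\tau_0,\,2\tau_0)$ and $(\chi_-,\chi_-',\chi_-'')(\ell)=(0,\,\tau_1-1,\,2\tau_1)$.*

*(ii) $\chi_+>0$ and $q_+\ge1$ on $(0,\ell]$, while $\chi_->0$ and $q_-\le-1$ on $[0,\ell)$.*

*(iii) $T_\pm\ge0$ on $(0,\ell)$.*

*(iv) The function $h_+=\delta\chi_+$ solves $h_+''=(1+T_-)h_+$.*

*Proof. Step 1. Construction.* Let

$$
p_i(y)=\sinh y-\tau_i\,ye^{-y},\qquad r(y)=y\cosh y-\sinh y .
$$

Then $Mp_i=-2\tau_ie^{-y}$ and $Mr=-2\sinh y$. For $y>0$ we have $p_i'-p_i=e^{-y}(1-\tau_i+2\tau_iy)>0$, and hence $p_i>0$. Define

$$
\chi_-(y)=p_1(\ell-y),\qquad \chi_+=p_0-\theta r,\qquad 
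\theta=\frac{\tau_0(p_1'-p_1)(\ell)+(1-\tau_0)\tau_1e^{-\ell}}{p_1(\ell)}\ge0 .
$$

Property (i) holds, and so does (ii) for $\chi_-$. The functions $\omega_\pm=M\chi_\pm$ are

$$
\omega_+=2\theta\sinh y-2\tau_0e^{-y},\qquad \omega_-=-2\tau_1e^{y-\ell}.
$$

In particular, $\omega_+$ is nondecreasing. The Lagrange bracket

$$
J=\omega_+\chi_-'-\omega_+'\chi_-+\chi_+\omega_-'-\chi_+'\omega_-
$$

is constant, and $\theta$ was chosen to make $J(0)=0$. Evaluating $J$ at $\ell$ gives

$$
2\tau_1(\chi_+'-\chi_+)(\ell)=(1-\tau_1)\,\omega_+(\ell). \tag{2.4}
$$

*Step 2. Proof of (ii).* The function $g=e^y(\chi_+'-\chi_+)$ satisfies $g(0)\ge0$ and $g'=-e^y\omega_+$. If $\omega_+(\ell)\le0$, then $g$ is nondecreasing. If $\omega_+(\ell)>0$, then (2.4) forces $\tau_1>0$ and $g(\ell)\ge0$, and $g$ is first nondecreasing and then nonincreasing. In both cases $g\ge0$. Since $\chi_+>0$ just to the right of $0$ by (i), property (ii) follows.

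*Step 3. Proof of (iii).* Where $\omega_+\ge0$, use (2.2) and $q_+\ge1$. The set where $\omega_+<0$ is an initial interval. On it, the function $E=\chi_+^2T_+=2(\chi_+'^2-\chi_+^2)+3\chi_+\omega_+$ satisfies

$$
E(0)\ge0,\qquad E'=3\chi_+\omega_+'-\chi_+'\omega_+\ge0 .
$$

Thus $T_+\ge0$. The same argument applies to $p_1$, and reflection gives $T_-\ge0$.

*Step 4. Proof of (iv).* Let $q$ and $m$ be the quantities (2.2) for $\chi_-$. Then $h_+=\chi_+'-q\chi_+$ and $\omega_+=-h_+'-qh_++m\chi_+$. Hence

$$
0=J/\chi_-=q\omega_+-\omega_+'+m'\chi_+-mh_+=h_+''-(q^2-q'+2m)h_+ .\qquad\square
$$

### 2.2 A positive factorization

Put $h_-=\delta\chi_-$. For $\xi\in L^2(0,\ell)$ define

$$
K_+\xi(y)=\chi_+(y)\int_y^\ell\frac{\xi}{h_+},\qquad K_-\xi(y)=\chi_-(y)\int_0^y\frac{\xi}{h_-},\qquad K=K_++K_- .
$$

By Proposition 2.2 (ii), the kernel of $K$ takes values in $(0,\frac12]$. We write $K^*$ for the adjoint of $K$ in $L^2$.

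**Proposition 2.3.** *For $v\in Y$ put $a=v'-q_-v$ and $b=q_+v-v'$.*

*(i) We have $a,b\in X$, $\|a\|^2\le D(v)$ and $\|b\|^2\le D(v)$.*

*(ii) $K$ is a bijection from $L^2$ onto $Y$. If $v=K\xi$, then*

$$
D(v)=\int_0^\ell|\xi|^2,\qquad a=\delta K_+\xi,\qquad b=\delta K_-\xi . \tag{2.5}
$$

*Proof.* Let $Y_0$ consist of those $v\in Y$ that are smooth on $[0,\ell]$ and vanish near the no-slip ends. It is dense in $Y$. We first take $v\in Y_0$.

*Step 1.* Integrate (2.3) with $\varphi=\chi_-$. If $\kappa_1<\infty$, then $\chi_-$ has a simple zero at $\ell$, so $v=\chi_-f$ with $f$ smooth. Thus $a=\chi_-f'=O(\ell-y)$ and

$$
B(\ell)=-\omega_-(\ell)\chi_-'(\ell)|f(\ell)|^2=-\kappa_1|v'(\ell)|^2 .
$$

At the other end, $a(0)=v'(0)$ and $B(0)=q_-(0)|a(0)|^2$. A no-slip end contributes nothing. Therefore

$$
D(v)=\int_0^\ell\big(|a'|^2+(1+T_-)|a|^2\big)+\big(\kappa_0-q_-(0)\big)|a(0)|^2\ge\|a\|^2 . \tag{2.6}
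$$

The reflected computation with $\chi_+$, using $T_+\ge0$ and $q_+(\ell)>0$, gives $D(v)\ge\|b\|^2$. Statement (i) follows by density.

*Step 2.* Put $\xi=Nv:=-h_+(a/h_+)'$. By Proposition 2.2 (iv),

$$
|a'|^2+(1+T_-)|a|^2=|\xi|^2+\Big(\frac{h_+'}{h_+}|a|^2\Big)' .
$$

If $\kappa_0<\infty$, then $h_+'(0)/h_+(0)=\kappa_0-q_-(0)$ by Proposition 2.2 (i). At $\ell$ the boundary term vanishes, because $h_+'/h_+=O((\ell-y)^{-1})$ and $a=O(\ell-y)$. Thus (2.6) becomes $D(v)=\int|\xi|^2$.

The operators $N$ and $v\mapsto h_-(b/h_-)'$ are of second order, have leading coefficient $-1$, and annihilate the independent functions $\chi_+$ and $\chi_-$. So they coincide. Since $a/h_+$ vanishes at $\ell$ and $b/h_-$ vanishes at $0$, integration gives $a=\delta K_+\xi$ and $b=\delta K_-\xi$. Hence $v=(a+b)/\delta=K\xi$.

By density, $N$ is an isometry from $(Y,D)$ into $L^2$, and these formulas hold on all of $Y$.

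*Step 3.* If $\xi\in C_c^\infty(0,\ell)$, then $K\xi$ is smooth, is a multiple of $\chi_+$ near $0$, and is a multiple of $\chi_-$ near $\ell$. Hence $K\xi\in Y$, and differentiation gives $NK\xi=\xi$. The range of $N$ is thus both closed and dense. $\square$

### 2.3 The critical roll

Let $S\in L^\infty(0,\ell)$ be nonnegative and normalized so that

$$
\max_{0\ne(v,\eta)\in Y\times X}\frac{2\int_0^\ell S\operatorname{Re}(\eta\bar v)}{D(v)+\|\eta\|^2}=1 . \tag{2.7}
$$

**Proposition 2.4.** *There is $\eta_0\in X$ such that $\eta_0$, $\xi_0=K^*(S\eta_0)$ and $v_0=K\xi_0$ are positive in $(0,\ell)$, and*

$$
M^2v_0=S\eta_0,\qquad M\eta_0=Sv_0 .
$$

*The weights $P=S\eta_0/v_0$ and $V=Sv_0/\eta_0$ satisfy $PV=S^2$, $D(v_0)=\int Pv_0^2$ and*

$$
\int_0^\ell V|f|^2\le\|f\|^2\qquad\text{for all }f\in X. \tag{2.8}
$$

*Proof.* By (2.5), the maximum of $2\int S\operatorname{Re}(\eta\bar v)-D(v)$ over $v\in Y$ is $\int|K^*(S\eta)|^2$. So (2.7) says that

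$$
\int|K^*(S\eta)|^2\le\|\eta\|^2,
$$

with equality for some $\eta\ne0$. The kernel of $K$ is positive, so equality also holds for $\eta_0=|\eta|$. It follows that $\xi_0>0$ and $v_0>0$.

By (2.5), $D(v_0,\psi)=\int S\eta_0\psi$ for all real $\psi\in Y$. This gives the equation for $v_0$ and the value of $D(v_0)$. The Euler–Lagrange equation for $\eta_0$ is

$$
\langle\eta_0,f\rangle=\int Sv_0f\qquad\text{for all real }f\in X,
$$

where $\langle\cdot,\cdot\rangle$ is the inner product of $X$. Thus $M\eta_0=Sv_0\ge0$, and $\eta_0>0$ in $(0,\ell)$ by the strong maximum principle.

Finally, test this equation with $|f|^2/(\eta_0+\varepsilon)$ and use Picone's identity

$$
\eta_0'\Big(\frac{|f|^2}{\eta_0+\varepsilon}\Big)'=|f'|^2-\Big|f'-\frac{\eta_0'f}{\eta_0+\varepsilon}\Big|^2\le|f'|^2 .
$$

Letting $\varepsilon\downarrow0$ yields (2.8). $\square$

## 3 Monotone flows

We keep the notation of Section 2. For $v\in Y$ put

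$$
\zeta=v'-\frac{v_0'}{v_0}\,v,\qquad g=v'-\frac{q_++q_-}{2}\,v .
$$

Both functions differ from $v'$ by a real multiple of $v$. Therefore

$$
|j|\le|v||\zeta|,\qquad |j|\le|v||g| . \tag{3.1}
$$

**Proposition 3.1.** *For every $v\in Y$,*

$$
\int_0^\ell P\Big(|v|^2+\frac{4}{\delta^2}|\zeta|^2\Big)\le D(v), \tag{3.2}
$$

$$
\int_0^\ell V\Big(\frac{\delta^2}{4}|v|^2+|g|^2\Big)\le D(v). \tag{3.3}
$$

*Inequality (3.2) is strict unless $v$ is a constant multiple of $v_0$.*

*Proof.* Write $v=K\xi$, and put $v_\pm=K_\pm\xi$ and $w_\pm=K_\pm\xi_0>0$. The Cauchy–Schwarz inequality gives $|v_\pm|^2\le w_\pm K_\pm(|\xi|^2/\xi_0)$. Since $K^*(S\eta_0)=\xi_0$, Tonelli's theorem yields

$$
\int_0^\ell S\eta_0\Big(\frac{|v_+|^2}{w_+}+\frac{|v_-|^2}{w_-}\Big)\le\int_0^\ell S\eta_0\,K\Big(\frac{|\xi|^2}{\xi_0}\Big)=\int_0^\ell|\xi|^2=D(v). \tag{3.4}
$$

By (2.5), $v=v_++v_-$ and $v'=q_+v_++q_-v_-$. The same relations hold for $v_0$ and $w_\pm$. Hence $v_0\zeta=\delta(w_-v_+-w_+v_-)$. Using $4w_+w_-\le v_0^2$, we obtain

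$$
v_0\Big(\frac{|v_+|^2}{w_+}+\frac{|v_-|^2}{w_-}\Big)=|v|^2+\frac{v_0^2|\zeta|^2}{\delta^2w_+w_-}\ge|v|^2+\frac4{\delta^2}|\zeta|^2 .
$$

Together with (3.4), this proves (3.2).

Suppose that equality holds in (3.4). Then for almost every $y$ with $S(y)>0$, the ratio $\xi/\xi_0$ is constant on $(0,y)$ and constant on $(y,\ell)$. Two different values of $y$ show that it is constant on $(0,\ell)$.

For (3.3), apply (2.8) to $a$ and to $b$, and use Proposition 2.3 (i). It remains to note that $\frac12(|a|^2+|b|^2)=\frac{\delta^2}4|v|^2+|g|^2$. $\square$

*Proof of Theorem 1.1.* Let $0<c\le1$ and

$$
S=\frac{|U'|}{2k^2\Lambda(0,k;|U'|)} .
$$

Then (2.7) holds by (2.1).

*Step 1.* We claim that

$$
D(v)>\int_0^\ell\big(s^2P|v|^2+2cS|j|\big)\qquad\text{for all }0\ne v\in Y. \tag{3.5}
$$

If $v$ is a multiple of $v_0$, then $j=0$ and $D(v)=\int P|v|^2$. So (3.5) holds because $s<1$.

Otherwise, add $c^2$ times (3.3) to the strict inequality (3.2), and group the terms as follows:

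$$
(1+c^2)D(v)>\int_0^\ell\Big[(1-c^4)P|v|^2+\Big(\frac{4P}{\delta^2}|\zeta|^2+\frac{c^2\delta^2V}{4}|v|^2\Big)+\big(c^4P|v|^2+c^2V|g|^2\big)\Big].
$$

By $PV=S^2$ and (3.1), the last two groups are at least $2cS|j|$ and $2c^3S|j|$, respectively. Since $1-c^4=(1+c^2)s^2$, division by $1+c^2$ gives (3.5).

*Step 2.* We have $\|\eta\|^2\ge\int V|\eta|^2$ by (2.8), and also $s^2P|v|^2+V|\eta|^2\ge2sS|v||\eta|$. Together with (3.5), these give

$$
D(v)+\|\eta\|^2>2\int_0^\ell S\big(c|j|+s|v||\eta|\big)\qquad\text{for all }(v,\eta)\ne0 . \tag{3.6}
$$

(The case $v=0$ is trivial.) Applying (3.6) to a maximizer of (2.1) shows that $\Lambda(\alpha,\beta;U')<\Lambda(0,k;|U'|)$. If $U$ is monotone, then $U'=\pm|U'|$, and the remaining assertions follow. $\square$

## 4 Symmetric flows

In this section $\kappa_\pm=\infty$, and $U$ is even and monotone on $(0,1)$. Since $U'$ is odd, both quadratic forms in (1.4) split by parity. Thus

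$$
\Lambda=\max(\Lambda^e,\Lambda^o),
$$

where $\Lambda^e$ is the maximum over even $v$ and odd $\eta$, and $\Lambda^o$ is the maximum over odd $v$ and even $\eta$.

Restricted to $(0,1)$, the problem for $\Lambda^o$ is the problem of Theorem 1.1 for a monotone profile, with a stress-free wall at $0$ and a no-slip wall at $1$. Hence

$$
\Lambda^o(\alpha,\beta)<\Lambda^o(0,k)\qquad\text{for all }\alpha\ne0 . \tag{4.1}
$$

The conditions $v'(0)=\eta(0)=0$ of the other class are not wall conditions. That class needs a different argument.

### 4.1 The shape of the critical roll

**Proposition 4.1.** *Let $\ell\le3$. Suppose that $\varphi\in W^{4,\infty}(-\ell,\ell)$ is positive in $(-\ell,\ell)$, vanishes at $\pm\ell$, and satisfies $M^2\varphi\ge0$. Then $T_\varphi>0$ in $(-\ell,\ell)$.*

*Proof.* Suppose that $T_\varphi(y_0)\le0$. Normalize $\varphi(y_0)=1$. Let $q$ and $m$ be the values of (2.2) at $y_0$, and let $n=(M\varphi)'(y_0)$. Then $m/2\le(1-q^2)/3$.

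*Step 1.* With $r(t)=t\cosh t-\sinh t$, variation of constants gives

$$
\varphi(y_0+t)=\cosh t+q\sinh t-\frac m2\,t\sinh t-\frac n2\,r(t)+\frac12\int_0^tr(t-t')\,M^2\varphi(y_0+t')\,dt' .
$$

The integral is nonnegative for both signs of $t$. Let $t_1=\ell+y_0$ and $t_2=\ell-y_0$. After a reflection, we may assume that $t_1\le t_2\le6-t_1$. Put

$$
\rho(t)=\frac{r(t)}{\sinh t}=t\coth t-1=\sum_{i\ge1}\frac{2t^2}{t^2+i^2\pi^2},\qquad \rho_1=\rho(t_1),\quad \rho_2=\rho(t_2).
$$

Evaluating the formula for $\varphi$ at $t=t_2$ and $t=-t_1$ yields

$$
\coth t_2+q-\frac m2t_2-\frac n2\rho_2\le0,\qquad \coth t_1-q-\frac m2t_1+\frac n2\rho_1\le0 .
$$

Multiply these by $\rho_1$ and $\rho_2$ respectively, add, and use the bound on $m$. With

$$
A=t_2\rho_1+t_1\rho_2,\qquad d=\rho_2-\rho_1\ge0,\qquad \vartheta=\coth t_1-\frac{t_1}3>0,
$$

we obtain

$$
\frac A3q^2-dq+\Big(\coth t_2-\frac{t_2}3\Big)\rho_1+\vartheta\rho_2\le0 .
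$$

Now $\coth t_2-t_2/3>t_1/3-1>-\vartheta$. Hence $\frac A3q^2-dq+\vartheta d<0$. The discriminant of this quadratic must be positive, and so $3d>4A\vartheta$.

*Step 2.* The series for $\rho$ shows that $\rho(t)/t^2$ decreases. Therefore

$$
d\le\rho_2\,\frac{t_2^2-t_1^2}{t_2^2},\qquad A\ge\rho_2\,\frac{t_1(t_1+t_2)}{t_2}.
$$

It follows that $3(1-t_1/t_2)>4t_1\vartheta$. Since $t_2\le6-t_1$, this gives

$$
\frac{6(3-t_1)}{6-t_1}>4t_1\coth t_1-\frac43t_1^2 . \tag{4.2}
$$

If $t_1\le1$, the left side of (4.2) is at most $3-t_1/2$, and the right side is at least $4-\frac43t_1^2$, which is larger. If $1\le t_1\le3$, the right side is at least $\frac43t_1(3-t_1)$. This is at least the left side, because $4t_1(6-t_1)\ge20>18$. In both cases (4.2) fails. $\square$

### 4.2 Proof of Theorem 1.2

By (4.1), it suffices to show that $\Lambda^e(\alpha,\beta)<\Lambda^e(0,k)$ for $c>0$ and $k\le3$.

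Dilate $(-1,1)$ to $(-\ell,\ell)$, where $\ell=k$. We take $D$, the norm $\|\cdot\|$ and all integrals over the half interval $(0,\ell)$. The admissible pairs consist of an even function $v\in H_0^2(-\ell,\ell)$ and a function $\eta\in H_0^1(0,\ell)$. The function $S=|U'|/(2k^2\Lambda^e(0,k))$ satisfies (2.7) in this class.

By Proposition 2.3, the Green operator $KK^*$ of $M^2$ on $H_0^2(-\ell,\ell)$ has a positive kernel. It also commutes with reflection. Thus the proof of Proposition 2.4 applies, with $S\eta$ replaced by its even extension.

That proof gives a positive even function $v_0$ with $M^2v_0\ge0$, and a function $\eta_0$ positive on $(0,\ell)$. The weights $P=M^2v_0/v_0$ and $V=Sv_0/\eta_0$ satisfy $PV=S^2$ and $D(v_0)=\int Pv_0^2$, and (2.8) holds on $H_0^1(0,\ell)$. By Proposition 4.1, $T_{v_0}>0$.

For even $v$, the function $\zeta=v'-(v_0'/v_0)v$ is odd. Integrate (2.3) with $\varphi=v_0$ for even $v\in C_c^\infty(-\ell,\ell)$, and pass to the limit by density and Fatou's lemma. For every admissible $v$ we find that $\zeta\in H_0^1(0,\ell)$ and

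$$
D(v)\ge\|\zeta\|^2+\int_0^\ell\big(T_{v_0}|\zeta|^2+P|v|^2\big)\ge\int_0^\ell\big(P|v|^2+V|\zeta|^2\big).
$$

The last inequality is strict unless $\zeta=0$, that is, unless $v$ is a multiple of $v_0$.

Since $c^2P|v|^2+V|\zeta|^2\ge2cS|j|$, inequality (3.5) follows. For multiples of $v_0$ it holds as before. Step 2 in the proof of Theorem 1.1 now gives (3.6) in the present class, which completes the proof. $\square$

## 5 Plane Poiseuille flow

We return to the original variable, with $U=1-y^2$ and $\kappa_\pm=\infty$. It remains to exclude a maximizing oblique mode with $k>3$. For this we use the stationarity of the quotient with respect to $k$.

*Proof of Theorem 1.3. Step 1. The supremum is attained.* Let $\mathcal N$ be the denominator in (1.4). The numerator is at most

$$
2\|v\|_{L^2}\big(k^{-1}\|v'\|_{L^2}+\|\eta\|_{L^2}\big).
$$

On the other hand,

$$
\mathcal N\ge k^2\big(\|v\|_{L^2}^2+k^{-2}\|v'\|_{L^2}^2+\|\eta\|_{L^2}^2\big),\qquad 
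\mathcal N\ge k^{-2}\|v''\|_{L^2}^2+\|\eta'\|_{L^2}^2 .
$$

With Poincaré's inequality, these bounds give $\Lambda\le C\min(k,k^{-2})$. Since $\Lambda$ is continuous, it attains its supremum $\mu_c$. By Proposition A.1,

$$
R:=1/\mu_c<50 .
$$

*Step 2. An identity at the maximum.* Suppose that a maximizing wave vector has $\alpha\ne0$. Theorem 1.2 gives $k>3$, and (4.1) gives $\mu_c=\Lambda^e(\alpha,\beta)$.

Let $(v,\eta)$ be a maximizer with $v$ even and $\eta$ odd. Then $v\ne0$ and $\eta\in H_0^1(0,1)$. Keep $v$, $\eta$, $c$ and $s$ fixed, and define for $\lambda>0$

$$
F(\lambda)=\int_0^1\Big(\frac{|v''|^2}{\lambda^2}+2|v'|^2+\lambda^2|v|^2+|\eta'|^2+\lambda^2|\eta|^2\Big)+2R\int_0^1y\Big(\frac c\lambda\,j+s\operatorname{Re}(\eta\bar v)\Big).
$$

By the definition of $\mu_c$, we have $F\ge0$ and $F(k)=0$. Hence $F(k)+\frac k2F'(k)=0$. In this combination $v''$ cancels, and we are left with

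$$
\int_0^1\big(2|v'|^2+2k^2|v|^2+|\eta'|^2+2k^2|\eta|^2\big)=-R\int_0^1y\Big(\frac ck\,j+2s\operatorname{Re}(\eta\bar v)\Big). \tag{5.1}
$$

*Step 3. Contradiction.* Put $w=|v|$. Then $j^2=w^2(|v'|^2-w'^2)$ almost everywhere. Since $R<50$ and $k>3$, Young's inequality gives

$$
\frac{Rcy}{k}|j|\le2\big(|v'|^2-w'^2\big)+\frac{2500}{72}\,c^2y^2w^2,
$$

$$
2Rsy\,w|\eta|\le(18+\pi^2)|\eta|^2+\frac{2500}{18+\pi^2}\,s^2y^2w^2 .
$$

Both $2500/72$ and $2500/(18+\pi^2)$ are less than $90$. Also $\int_0^1|\eta'|^2\ge\pi^2\int_0^1|\eta|^2$. Since $c^2+s^2=1$ and $w\not\equiv0$, identity (5.1) implies

$$
\int_0^1\big(w'^2+9w^2\big)<45\int_0^1y^2w^2 .
$$

As $w(1)=0$, this contradicts Proposition A.2. $\square$

## Appendix A. Two explicit estimates

**Proposition A.1.** *For plane Poiseuille flow, $\Lambda(0,2)>1/50$.*

*Proof.* Take $v=1-y^2-y^4+y^6$ and $\eta=2y-3y^3+y^5$. Direct integration over $(0,1)$ gives

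$$
\int v^2=\frac{22016}{45045},\qquad \int v'^2=\frac{512}{385},\qquad \int v''^2=\frac{768}{35},
$$

$$
\int\eta^2=\frac{248}{1155},\qquad \int\eta'^2=\frac{668}{315},\qquad \int yv\eta=\frac{992}{9009}>0.11 .
$$

Thus

$$
\mathcal A:=\int\big(\tfrac14v''^2+2v'^2+4v^2\big)<10.11,\qquad \mathcal B:=\int\big(\eta'^2+4\eta^2\big)<2.98 .
$$

Using the pair $(v,-\sqrt{\mathcal A/\mathcal B}\,\eta)$ in (1.4), we get

$$
\Lambda(0,2)\ge\frac{\int yv\eta}{\sqrt{\mathcal A\mathcal B}}>\frac{0.11}{5.5}=\frac1{50}.\qquad\square
$$

**Proposition A.2.** *If $w\in H^1(0,1)$ is real and $w(1)=0$, then*

$$
\int_0^1\big(w'^2+9w^2\big)\ge45\int_0^1y^2w^2 .
$$

*Proof.* Write $t=y^2$ and let

$$
f=2+9y^2-y^4-14y^6+4y^{10}=(1-t)(2+11t+10t^2-4t^3-4t^4).
$$

Then $f>0$ on $[0,1)$, $f'(0)=0$, and

$$
\begin{aligned}
-f''+9f-45y^2f&=3t\,(1+2t-27t^2+90t^3+12t^4-60t^5)\\
&=3t\,\big[\,2t(1-2t)^2+(1-19t^2+34t^3)+12t^3(1-t)(4+5t)\,\big].
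\end{aligned}
$$

The inequality of arithmetic and geometric means gives $1+17t^3+17t^3\ge3\cdot289^{1/3}t^2\ge19t^2$. Hence $-f''+9f\ge45y^2f$ on $(0,1)$.

Multiply this inequality by $w^2/(f+\varepsilon)$ and integrate by parts. The boundary terms vanish because $f'(0)=w(1)=0$. Picone's identity gives

$$
\int_0^1\big(w'^2+9w^2\big)\ge45\int_0^1\frac{f}{f+\varepsilon}\,y^2w^2 ,
$$

and we let $\varepsilon\downarrow0$. $\square$

## References

[1] A. Barletta, G. Mulone, Energy method and stability of shear flows: an elementary tutorial, arXiv:2408.04269.

[2] T. Boeck, M. Brynjell-Rahkola, Y. Duguet, Energy stability of magnetohydrodynamic flow in channels and ducts, arXiv:2404.08802.

[3] F. H. Busse, Bounds on the transport of mass and momentum by turbulent flow between parallel plates, *Z. Angew. Math. Phys.* **20** (1969), 1–14.

[4] F. H. Busse, A property of the energy stability limit for plane parallel shear flow, *Arch. Rational Mech. Anal.* **47** (1972), 28–35.

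[5] W. A. Coppel, *Disconjugacy*, Lecture Notes in Mathematics 220, Springer, 1971.

[6] C. R. Doering, P. Constantin, Energy dissipation in shear driven turbulence, *Phys. Rev. Lett.* **69** (1992), 1648–1651.

[7] G. Fantuzzi, A. Wynn, Optimal bounds with semidefinite programming: an application to stress driven shear flows, arXiv:1512.05615.

[8] G. I. Hagstrom, C. R. Doering, Bounds on surface stress driven shear flow, arXiv:1305.3890.

[9] D. D. Joseph, Nonlinear stability of the Boussinesq equations by the method of energy, *Arch. Rational Mech. Anal.* **22** (1966), 163–184.

[10] D. D. Joseph, S. Carmi, Stability of Poiseuille flow in pipes, annuli, and channels, *Quart. Appl. Math.* **26** (1969), 575–599.

[11] R. Kaiser, B. J. Schmitt, Bounds on the energy stability limit of plane parallel shear flows, *Z. Angew. Math. Phys.* **52** (2001), 573–596.

[12] F. Lam, Stability of the Couette–Poiseuille flow by the Reynolds–Orr energy equation, arXiv:1210.1327.

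[13] W. McF. Orr, The stability or instability of the steady motions of a liquid. Part II: A viscous liquid, *Proc. Roy. Irish Acad. A* **27** (1907), 69–138.

[14] S. C. Plasting, R. R. Kerswell, Improved upper bound on the energy dissipation rate in plane Couette flow: the full solution to Busse's problem and the Constantin–Doering–Hopf problem with one-dimensional background field, *J. Fluid Mech.* **477** (2003), 363–379.

[15] F. Rajkotia-Zaheer, D. Goluskin, Bounds on dissipation in three-dimensional planar shear flows: reduction to two-dimensional problems, arXiv:2503.04005.

[16] J. Serrin, On the stability of viscous fluid motions, *Arch. Rational Mech. Anal.* **3** (1959), 1–13.

[17] H. B. Squire, On the stability for three-dimensional disturbances of viscous fluid flow between parallel walls, *Proc. Roy. Soc. London A* **142** (1933), 621–628.

[18] W. Tang, C. P. Caulfield, W. R. Young, Bounds on dissipation in stress-driven flow, *J. Fluid Mech.* **510** (2004), 333–352.

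[19] X. Xiong, Z.-M. Chen, A conjecture on the least stable mode for the energy stability of plane parallel flows, *J. Fluid Mech.* **881** (2019), 794–814.
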